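\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{On dense images of pseudofinite groups in Lie groups}
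\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zilber asked whether a compact simple Lie group can be a quotient of an ultraproduct of finite groups, and Pillay conjectured that all compactifications of pseudofinite groups have abelian identity component. Nikolov, Schneider, and Thom settled both problems by means of the classification of finite simple groups.

We show that the obstruction reaches far beyond compact groups. A connected simple Lie group which contains a dense abstract image of a pseudofinite or profinite group is complex, unless it is locally isomorphic to $\SL_n(\R)$ or $\SL_n(\Ha)$ with $n\geq 3$, or to one of two forms of $E_6$. These cases remain undecided. In particular, the Lorentz group $\SO^0(n,1)$, $n\geq 2$, contains such an image exactly when $n=3$.

The only fact on finite groups behind this result is the Galois invariance of class multiplication, so we also obtain a classification-free solution of the problems of Zilber and Pillay. Finally, we determine which simply connected nilpotent Lie groups are quotients of ultraproducts of finite groups.
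\end{abstract}

\maketitle

\section{Introduction}

The question which continuous groups are limits of finite ones goes back to Turing \cite{turing}, who proved that a compact connected Lie group admitting metric approximations by finite groups is abelian. Motivated by physics, Zilber \cite{zilber} proposed a version without any continuity assumption: can a compact simple Lie group be an abstract quotient of an ultraproduct of finite groups? Pillay \cite{pillay} conjectured, more generally, that a compact group containing a dense image of a pseudofinite group has abelian identity component. He proved this for definable compactifications (see also the account of Conant, Hrushovski, and Pillay \cite{chp}).

Both problems were solved by Nikolov, Schneider, and Thom \cite{nst}, who report that Glebsky solved the first one independently. Their argument rests on a theorem of Nikolov and Segal \cite{ns}, and hence on the classification of finite simple groups. It writes a large element as a bounded product of conjugates of small elements. This is absurd in the presence of a bi-invariant metric. In a non-compact simple Lie group it is no obstruction, since small elements have large conjugates.

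In this article we treat Lie groups without a bi-invariant metric. The guiding principle, which Zilber observed for fields, is that finite structures can approximate complex objects but not real ones.

In Section \ref{sec:eq} we write down explicit systems of equations which are solvable in every finite group. They come from the action of the cyclotomic Galois group on the character table. In Section \ref{sec:ss} we prove that no dense subgroup of a simple Lie group with a compact Cartan subgroup can solve all of them, and that the same holds for $\SO^0(p,q)$ with $p,q$ odd and $p\geq 5$ (see Theorem \ref{thm:main}). Besides the compact groups, this covers $\SL_2(\R)$, $\Sp_{2n}(\R)$, $\SU(p,q)$, $\Sp(p,q)$, and in fact every real form of type $B_n$, $C_n$, $D_n$ ($n\geq 4$), $G_2$, $F_4$, $E_7$, or $E_8$. Thus none of these groups contains a dense image of a pseudofinite or profinite group. Every complex semisimple group does (see Example \ref{exl:complex}). We fall short of a complete answer for simple groups, since we cannot decide the cases $\SL_n(\R)$, $\SL_n(\Ha)$ ($n\geq3$), $E_{6(6)}$, and $E_{6(-26)}$.

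It follows that among the Lorentz groups only that of four-dimensional spacetime contains a dense pseudofinite image (see Corollary \ref{cor:lorentz}). We also derive an automatic continuity theorem for totally disconnected locally compact groups (see Corollary \ref{cor:tdlc}). No structure theory of finite groups enters these sections. So the compact case is a proof of Pillay's conjecture which avoids the classification (see Corollary \ref{cor:pillay}).

In Section \ref{sec:nil} we confirm the same principle for simply connected nilpotent Lie groups, where we obtain a full characterization (see Theorem \ref{thm:nil}). For instance, the real Heisenberg group of dimension $2n+1$ is a quotient of an ultraproduct of finite groups if and only if $n$ is even. Only this section uses \cite{ns}.

\section{Preliminaries}

\subsection{Pseudofinite groups}

Homomorphisms and quotients are abstract unless continuity is mentioned. We write $g^h=h^{-1}gh$, and $g^G$ for the conjugacy class of $g$ in $G$. A group is \emph{pseudofinite} if it satisfies every first-order sentence which holds in all finite groups. By the Keisler--Shelah theorem, such a group has an ultrapower which is isomorphic to an ultraproduct of finite groups. This ultrapower is then a quotient of a profinite group.

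Throughout, we fix a non-principal ultrafilter $\calU$ on the set of primes and put $k=\prod_\calU\F_p$. This field has characteristic zero and the cardinality of the continuum, so we may regard it as a subfield of $\C$. Since $-1$ is a sum of two squares in $k$, we have $k\not\subseteq\R$. Hence $k$ is dense in $\C$.

\begin{example}\label{exl:complex}
Let $\mathbf{G}$ be a simply connected Chevalley group. Then $\mathbf{G}(k)=\prod_\calU\mathbf{G}(\F_p)$ is dense in $\mathbf{G}(\C)$, because the latter is generated by its root subgroups. So every connected complex semisimple Lie group contains a dense quotient of an ultraproduct of finite groups.
\end{example}

\subsection{Semisimple Lie algebras}

Our reference is \cite{knapp}. Let $\fr g\neq0$ be a real semisimple Lie algebra with Killing form $\kappa$. The identity component of $\Aut(\fr g)$ is the adjoint group $\Int(\fr g)$, whose Lie algebra we identify with $\fr g$. A Cartan subalgebra $\fr h$ gives a root decomposition $\fr g_\C=\fr h_\C\oplus\bigoplus_\alpha\fr g_\alpha$. An automorphism $s$ which fixes $\fr h$ pointwise acts on each line $\fr g_\alpha$ by a scalar, denoted by $\alpha(s)$. We call $s$ \emph{generic} if these scalars are pairwise distinct and different from $1$.

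We call $\fr h$ \emph{compact} if it is fixed pointwise by a Cartan involution. By \cite[Appendix C]{knapp}, the simple real Lie algebras without a compact Cartan subalgebra are the complex ones and
\begin{equation}\label{eq:list}
\fr{sl}_n(\R)\ (n\geq3),\quad \fr{sl}_n(\Ha)\ (n\geq 2),\quad \fr{so}(p,q)\ (p,q\text{ odd}),\quad \fr e_{6(6)},\quad \fr e_{6(-26)}.
\end{equation}
Here $\fr{so}(1,1)$ is to be omitted, and we have $\fr{so}(3,1)\cong\fr{sl}_2(\C)$, $\fr{so}(3,3)\cong\fr{sl}_4(\R)$, and $\fr{so}(5,1)\cong\fr{sl}_2(\Ha)$.

\section{On equations over finite groups}\label{sec:eq}

The following property is all that we shall use about finite groups in Section \ref{sec:ss}.

\begin{definition}
A group $G$ is \emph{cyclotomic} if for all $a,b\in G$ and $n\geq1$, writing $m=n!$, there are $x,y,z\in G$ such that $[x,a]=[y,b]=[z,ab]=1$ and
\begin{equation}\label{eq:system}
z(ab)^{jm}\in (xa^{jm})^G\,(yb^{jm})^G\qquad\text{for } j=1,\ldots,n.
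\end{equation}
\end{definition}

\begin{theorem}\label{thm:cyc}
Every quotient of a pseudofinite or profinite group is cyclotomic.
\end{theorem}

We need a classical lemma. The argument is due to Burnside, was applied to commutators by Honda \cite{honda}, and is familiar from inverse Galois theory \cite[Chapter 7]{serre}.

\begin{lemma}\label{lem:galois}
Let $G$ be a finite group, $a,b\in G$, and let $\lambda\in\Z$ be coprime to $|G|$. Then $(ab)^\lambda\in(a^\lambda)^G(b^\lambda)^G$.
\end{lemma}

\begin{proof}
By the formula of Frobenius, the number of pairs in $a^G\times b^G$ with product $c$ is
$$
N(a,b,c)=\frac{|a^G|\,|b^G|}{|G|}\sum_{\chi}\frac{\chi(a)\chi(b)\chi(c^{-1})}{\chi(1)},
$$
where $\chi$ runs over the irreducible characters of $G$. Apply the automorphism of the $|G|$th cyclotomic field which raises the $|G|$th roots of unity to the power $\lambda$. It fixes $N(a,b,c)$ and sends $\chi(g)$ to $\chi(g^\lambda)$. As $g$ and $g^\lambda$ have the same centralizer, we get $N(a,b,c)=N(a^\lambda,b^\lambda,c^\lambda)$. For $c=ab$ this number is positive.
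\end{proof}

The admissible exponents $\lambda$ depend on $G$. However, they always contain an arithmetic progression of length $n$ and difference $n!$, and this fact survives in the limit.

\begin{proof}[Proof of Theorem \ref{thm:cyc}]
First let $G$ be finite. Choose $u\in\Z$ such that, for every prime $p$ dividing $|G|$, we have $u\equiv1\pmod p$ if $p\leq n$ and $u\equiv0\pmod p$ if $p>n$. Then $u+jm$ is coprime to $|G|$ for $j=1,\ldots,n$. By Lemma \ref{lem:galois}, the elements $x=a^u$, $y=b^u$, $z=(ab)^u$ satisfy \eqref{eq:system}.

For fixed $n$, the condition says that a certain finite system of equations, whose unknowns are $x,y,z$ and $2n$ conjugating elements, is solvable for all $a,b$. This is a first-order sentence, so it holds in pseudofinite groups. It holds in profinite groups by compactness, and it passes to quotients.
\end{proof}

\section{On semisimple Lie groups}\label{sec:ss}

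This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a cyclotomic group, for instance a pseudofinite or profinite group. Let $L$ be a Lie group with Lie algebra $\fr l$, and let $G\to L$ be a homomorphism with dense image. Let $\fr s$ be a simple ideal of $\fr l/\rad(\fr l)$.
\begin{enumerate}[(i)]
\item The algebra $\fr s$ has no compact Cartan subalgebra.
\item If $L$ is connected, then $\fr s$ is complex or isomorphic to one of
$$
\fr{sl}_n(\R)\ (n\geq3),\qquad\fr{sl}_n(\Ha)\ (n\geq3),\qquad\fr e_{6(6)},\qquad\fr e_{6(-26)}.
$$
\end{enumerate}
\end{theorem}

The idea is as follows. We have no control over the elements $x,y,z$ in \eqref{eq:system}. But for suitable $a,b$ the triples $(a^{jm},b^{jm},(ab)^{jm})$ are so well distributed that every translate of this progression meets a prescribed open set. It therefore suffices to find an open set of triples of conjugacy classes for which \eqref{eq:system} is impossible.

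\subsection{Forbidden triples of conjugacy classes}

\begin{lemma}\label{lem:key}
Let $\fr g\neq0$ be a real semisimple Lie algebra with Cartan subalgebra $\fr h$. Put $S=\Int(\fr g)$, let $S\leq A\leq\Aut(\fr g)$, and let $C$ be the pointwise stabilizer of $\fr h$ in $A$. Let $\tau\colon C\to T$ be a continuous homomorphism to a compact torus with $\tau(C^0)=T$. Suppose that there is a non-empty open set $O\subseteq T^3$ such that for all $s,t,r\in C$
\begin{equation}\label{eq:forbidden}
(\tau(s),\tau(t),\tau(r))\in O\quad\Longrightarrow\quad r\notin s^At^A.
\end{equation}
Then no subgroup $\Gamma\leq A$ whose closure contains $S$ is cyclotomic.
\end{lemma}

\begin{proof}
The group $C$ is abelian, and the generic elements are open and dense in $C^0=\exp(\ad\fr h)$. Let $s\in C^0$ be generic. An element of $A$ commuting with $s$ preserves $\fr h$ and every root space, so it acts trivially on $\fr h$. Hence the centralizer of $s$ in $A$ is $C$. Moreover, $\fr g=\fr h\oplus(1-s)\fr g$, so the conjugation map $C^0\times S\to S$ is a submersion at every point $(s,g)$ with $s$ generic.

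\smallskip
\emph{Step 1: There is a non-empty open set $\Omega\subseteq(C^0)^3$ of triples $(s,t,r)$ of generic elements with $r\in s^St^S$.}

The elements $g\in S$ with $\fr h\cap g^{-1}\fr h=0$ are dense. Indeed, this condition is Zariski open, and $S$ is connected and Zariski dense in $\Int(\fr g_\C)$, so one complex example suffices. Take $g=\exp(\ad e)$, where $e$ is a sum of non-zero root vectors, one for each simple root. If $H$ and $gH$ both lie in $\fr h_\C$, then the components of $gH$ in the simple root spaces show that $[e,H]=0$. Thus $H=0$.

Choose $s_0,t_0\in C^0$ such that $s_0$, $t_0$, and $s_0t_0$ are generic. Choose $g\in S$ as above and so close to $1$ that $s_0t_0^g=r_0^h$ for some generic $r_0\in C^0$ and $h\in S$. Put $a=s_0$ and $b=t_0^g$. The differential of $(v,w)\mapsto a^{-1}(a^vb^w)b^{-1}$ at $(1,1)\in S^2$ is
$$
(X,Y)\mapsto(1-a^{-1})X+(b-1)Y.
$$
The $\kappa$-orthogonal complement of its image is the common fixed space $\fr h\cap g^{-1}\fr h=0$ of $a$ and $b$. So this differential is surjective. Consequently the map
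$$
(C^0)^2\times S^2\to(C^0)^2\times S,\qquad(s,t,v,w)\mapsto(s,t,s^vt^{gw})
$$
is a submersion at $(s_0,t_0,1,1)$. Its image contains a neighborhood of $(s_0,t_0,r_0^h)$, and we let $\Omega$ be a small neighborhood of $(s_0,t_0,r_0)$.

\smallskip
\emph{Step 2: The choice of $n$, $a$, and $b$.}

Take $\eta_0\in T^3$ whose positive powers are dense. The open sets $O\eta_0^{-j}$ ($j\geq1$) cover $T^3$, so for some $n_0$ the set
$$
E=\Bigl\{\eta\in T^3\Bigm|\bigcup_{j=1}^{n_0}O\eta^{-j}=T^3\Bigr\}
$$
contains $\eta_0$. The set $E$ is open because $T^3$ is compact. We also write $\tau$ for the induced map on triples. Since $\tau(\Omega)$ is open, it is mapped onto $T^3$ by the $m$th power map for all large $m$. Fix $n\geq n_0$ such that this holds for $m=n!$. Then
$$
\Omega'=\{\omega\in\Omega\mid\tau(\omega)^m\in E\}
$$
is open and non-empty.

Consider the pairs $(a,b)\in S^2$ such that $a$, $b$, $ab$ are conjugate in $S$ to $s$, $t$, $r$, respectively, for some $\omega=(s,t,r)\in\Omega'$. They form a non-empty set by Step 1. This set is open, since conjugation is a submersion at generic elements. As $S$ is open in $A$, the group $\Gamma\cap S$ is dense in $S$. So we may fix such a pair with $a,b\in\Gamma$.

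\smallskip
\emph{Step 3: The contradiction.}

Assume that $x,y,z\in\Gamma$ commute with $a,b,ab$, respectively, and satisfy \eqref{eq:system}. The conjugation which takes $a$ to $s$ takes $x$ to an element $x'$ of the centralizer $C$ of $s$. We define $y',z'\in C$ in the same way. Then
$$
z'r^{jm}\in(x's^{jm})^A(y't^{jm})^A\qquad\text{for }j=1,\ldots,n.
$$
But $\tau(\omega)^m\in E$, so $\tau(x',y',z')\,\tau(\omega)^{jm}\in O$ for some $j\in\{1,\ldots,n_0\}$. This contradicts \eqref{eq:forbidden}.
\end{proof}

\subsection{Compact Cartan subalgebras}

In a compact group, a product of two small elements is small. In the non-compact case we let the Cartan involution play the role of the identity. The estimate we need is the standard numerical range bound for the eigenvalues of a product.

\begin{lemma}\label{lem:compact}
If $\fr g\neq0$ is semisimple with a compact Cartan subalgebra, then no subgroup of $\Aut(\fr g)$ whose closure contains $\Int(\fr g)$ is cyclotomic.
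\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:key} to $A=\Aut(\fr g)$ and a Cartan subalgebra $\fr h$ which is fixed pointwise by a Cartan involution $\theta$. The roots are imaginary on $\fr h$, so complex conjugation exchanges $\fr g_\alpha$ and $\fr g_{-\alpha}$. For $s\in C$ we thus have $\overline{\alpha(s)}=(-\alpha)(s)=\alpha(s)^{-1}$. The element $s$ is determined by its values on the simple roots, and all choices of values of modulus one occur in $\exp(\ad\fr h)$. Hence $C$ is a compact torus. It contains $\theta$. We take $T=C$ and let $\tau$ be the identity.

The Hermitian form $\ip vw=-\kappa(v,\overline w)$ on $\fr g_\C$ is $A$-invariant, the root decomposition is orthogonal for it, and $\ip{\theta v}v>0$ for $v\neq0$. Let $\Sigma=\{\zeta\in\C^\times\mid\lvert\arg\zeta\rvert<\pi/8\}$ and
$$
P=\{a\in A\mid\ip{av}v\in\Sigma\text{ for all }v\in\fr g_\C\setminus\{0\}\}.
$$
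This set is invariant under conjugation by $A$. Let $W\subseteq C$ be the open neighborhood of $\theta$ consisting of those $s$ for which all eigenvalues of $s\theta$ lie in $\Sigma$. For $s\in W$ and $v=v_0+\sum_\alpha v_\alpha\neq0$ we have
$$
\ip{sv}v=\ip{\theta v_0}{v_0}+\sum_\alpha\alpha(s\theta)\ip{\theta v_\alpha}{v_\alpha}\in\Sigma,
$$
since $\Sigma$ is a convex cone. So $W\subseteq P$.

Now let $a,b\in P$ and $abv=\mu v$ with $v\neq0$. Then
$$
\ip{bv}v=\mu\ip{a^{-1}v}v=\mu\,\overline{\ip{av}v},
$$
whence $\lvert\arg\mu\rvert<\pi/4$. Therefore \eqref{eq:forbidden} holds for $O=W\times W\times W'$, where $W'$ is the non-empty open set of elements of $C$ having an eigenvalue with negative real part.
\end{proof}

\subsection{The remaining orthogonal groups}

If the Cartan subgroup has a non-compact direction, we cannot control the components of $x,y,z$ in that direction. We need an obstruction which only sees eigenvalues of modulus one.

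Let $V$ be a finite-dimensional complex vector space with a non-degenerate Hermitian form. By the \emph{signature} of a form we mean the number of its positive squares minus the number of its negative squares. Let $g$ be an isometry of $V$ and $0<\delta<\pi$, and assume that $e^{\pm i\delta}$ are not eigenvalues of $g$. We write $\nu(g,\delta)$ for the signature of the sum of the generalized eigenspaces of $g$ for the eigenvalues $e^{i\varphi}$ with $|\varphi|<\delta$.

The next lemma is an inequality of Milnor--Wood type, in the spirit of Meyer's signature cocycle \cite{meyer}. We give a direct proof.

\begin{lemma}\label{lem:signature}
Let $g,h$ be isometries of $V$ and $0<\delta<\pi/2$. Then
$$
\lvert\nu(g,\delta)+\nu(h,\delta)-\nu(gh,2\delta)\rvert\leq\dim V
$$
whenever the three terms are defined.
\end{lemma}

\begin{proof}
The generalized eigenspaces of an isometry for $\mu$ and $\mu'$ are orthogonal unless $\mu\overline{\mu'}=1$. So the eigenvalues off the unit circle come in pairs which contribute signature zero. Hence $\nu(g,\delta)$ is also the signature of the spectral subspace for a thin region $\{e^{\xi+i\varphi}\mid|\xi|<\varepsilon,\ |\varphi|<\delta\}$ with no eigenvalue on its boundary. This subspace is non-degenerate and varies continuously, so $\nu$ is locally constant in $g$.

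Perturbing $g$ and $h$, we may thus assume that $g$, $h$, and $gh$ have only simple eigenvalues. Then $\ip vv\neq0$ for every eigenvector $v$ of one of them with eigenvalue of modulus one. For $t\in[-\delta,\delta]$ put $u=e^{-it}g$ and $w=e^{-it}h$. After multiplying $g$ by a scalar of modulus one close to $1$, we may also assume that for each $t$ at most one of $u$, $w$, $uw$ has the eigenvalue $1$.

The Cayley transform $c(u)=i(1+u)(1-u)^{-1}$ is self-adjoint, and
\begin{equation}\label{eq:cayley}
c(u)+c(w)=2i\,(1-u)^{-1}(1-uw)(1-w)^{-1}.
\end{equation}
Consider the Hermitian form $Q_t(v)=\ip{(c(u)+c(w))v}v$. By \eqref{eq:cayley}, it is defined and non-degenerate unless one of $u$, $w$, $uw$ has the eigenvalue $1$. We compute the jump of its signature as $t$ increases through such a value $t_0$.

Suppose that $gv=e^{it_0}v$ with $v\neq0$. Then $c(u)$ acts on $v$ by $\cot((t-t_0)/2)$ and is analytic at $t_0$ on $v^\perp$. So, with respect to $V=\C v\oplus v^\perp$, the only singular entry of $Q_t$ is the first diagonal one. It equals $\cot((t-t_0)/2)\ip vv$ up to an analytic function. The determinant of \eqref{eq:cayley} has a pole at $t_0$, so the restriction of $Q_t$ to $v^\perp$ stays non-degenerate at $t_0$. Hence the signature jumps by $2\sgn\ip vv$. The same applies to eigenvectors of $h$.

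Suppose next that $uwv=v\neq0$ at $t=t_0$. The radical of $Q_{t_0}$ is spanned by
$$
v'=(1-w)v=-(1-u)wv.
$$
Differentiating gives $\frac{d}{dt}c(u)=2u(1-u)^{-2}=-2\bigl((1-u)^{-1}\bigr)^*(1-u)^{-1}$, and likewise for $w$. Keeping $v'$ fixed, we obtain
$$
\frac{d}{dt}\Big|_{t=t_0}Q_t(v')=-2\ip{wv}{wv}-2\ip vv=-4\ip vv.
$$
Hence the signature jumps by $-2\sgn\ip vv$.

Adding up, the signatures of $Q_\delta$ and $Q_{-\delta}$ differ by $2(\nu(g,\delta)+\nu(h,\delta)-\nu(gh,2\delta))$. Each of them is at most $\dim V$ in absolute value, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:orth}
If $p,q$ are odd and $p\geq5$, then no dense subgroup of $\SO^0(p,q)$ is cyclotomic.
\end{lemma}

\begin{proof}
The group $S=\SO^0(p,q)$ has trivial center, so we may apply Lemma \ref{lem:key} with $A=S$. Write $\R^{p,q}$ as an orthogonal sum of $(p-1)/2$ positive planes, $(q-1)/2$ negative planes, and one hyperbolic plane. Let $\fr h$ be the corresponding block diagonal Cartan subalgebra. An element of $C$ acts by a rotation on each definite plane, and diagonally with real eigenvalues $\mu^{\pm1}$ on the hyperbolic plane. Let $\tau$ record the rotations, whose angles we take in $(-\pi,\pi]$.

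Put $\delta=\pi/4$ and define $O$ by the following conditions on $(s,t,r)$.
\begin{itemize}
\item The angles of $s$ and $t$ lie in $(-\delta,\delta)$ on the positive planes and outside $[-\delta,\delta]$ on the negative planes.
\item The angles of $r$ lie outside $[-2\delta,2\delta]$ on the positive planes and in $(-2\delta,2\delta)$ on the negative planes.
\end{itemize}
Extend the form to a Hermitian form on $V=\C^{p+q}$. The hyperbolic plane contributes zero to $\nu$, whatever $\mu$ is. So for such a triple
$$
\nu(s,\delta)+\nu(t,\delta)-\nu(r,2\delta)=2(p-1)+(q-1)>p+q.
$$
Since $\nu$ is a class function, Lemma \ref{lem:signature} shows that $r\notin s^St^S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\fr g$ be the sum of those simple ideals of $\fr l/\rad(\fr l)$ which have a compact Cartan subalgebra, and assume that $\fr g\neq0$. As $\fr g$ is invariant under all automorphisms, the adjoint action gives a continuous homomorphism $L\to\Aut(\fr g)$. Its image contains $\Int(\fr g)$. So the image of $G$ in $\Aut(\fr g)$ is a cyclotomic group whose closure contains $\Int(\fr g)$, contrary to Lemma \ref{lem:compact}.

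(ii) If $L$ is connected, it maps continuously onto $\Int(\fr s)$, which therefore has a dense cyclotomic subgroup. Now combine (i) and Lemma \ref{lem:orth} with the list \eqref{eq:list}.
\end{proof}

\subsection{Consequences}

Theorem \ref{thm:main} and Example \ref{exl:complex} give the following at once.

\begin{corollary}\label{cor:lorentz}
Let $L$ be a connected simple Lie group whose Lie algebra is not in the list displayed in Theorem \ref{thm:main}(ii). Then $L$ contains a dense image of a pseudofinite (resp.\ profinite) group if and only if it is complex. In particular, for $n\geq2$ the group $\SO^0(n,1)$ contains such an image if and only if $n=3$.
\end{corollary}

The next statement is due to Nikolov, Schneider, and Thom \cite{nst}. What is new is that its proof no longer depends on the classification of finite simple groups.

\begin{corollary}\label{cor:pillay}
If a compact group $K$ contains a dense image of a pseudofinite or profinite group, then $K^0$ is abelian.
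\end{corollary}

\begin{proof}
Every Cartan subalgebra of a compact simple Lie algebra is compact. So by Theorem \ref{thm:main}(i), every continuous Lie quotient of $K$ has abelian identity component. These quotients separate the points of $K$ by the Peter--Weyl theorem.
\end{proof}

We end this section with an application to automatic continuity.

\begin{corollary}\label{cor:tdlc}
Let $S=\Int(\fr s)$, where $\fr s$ is simple, not complex, and not in the list displayed in Theorem \ref{thm:main}(ii). Let $G$ be a totally disconnected locally compact group. Then every homomorphism $\rho\colon G\to S$ with dense image has open kernel.
\end{corollary}

\begin{proof}
Let $U\leq G$ be a compact open subgroup. All such subgroups are commensurable, so the identity component of $\overline{\rho(U)}$ does not depend on $U$. It is therefore normalized by $\rho(G)$, and hence by $S$. It is not $S$ by Theorem \ref{thm:main}. So it is trivial, and $\rho(U)$ is discrete.

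A discrete abelian subgroup of $S$ is finitely generated, since its Zariski closure in $\mathrm{GL}(\fr s)$ is an abelian Lie group with finitely many components. A procyclic group is the product of a $2$-divisible and a $3$-divisible group, so it does not map onto $\Z$. Thus every procyclic subgroup of $U$ has finite image, and $\rho(U)$ is periodic. By the Jordan--Schur theorem $\rho(U)$ is virtually abelian. Being discrete and periodic, it is then finite.

Choose $U$ with $|\rho(U)|$ minimal. Then $\rho(U)=\rho(U\cap U^g)=\rho(U^g)$ for all $g\in G$. So $\rho(U)$ is a finite normal subgroup of $S$, which must be trivial.
\end{proof}

\section{On nilpotent Lie groups}\label{sec:nil}

Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\fr n$, and let $\fr z$ be the center of $\fr n$. The bracket of $\fr n$ induces a map $\fr n/\fr z\times\fr n/\fr z\to\fr n$. Here we prove the following characterization.

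\begin{theorem}\label{thm:nil}
The following are equivalent.
\begin{enumerate}[(i)]
\item The group $N$ is a quotient of an ultraproduct of finite groups.
\item The group $N$ contains a dense image of a pseudofinite or profinite group.
\item The Lie algebra $\fr n/\fr z$ has the structure of a complex Lie algebra such that $[ix,y]=[x,iy]$ holds in $\fr n$ for all $x,y\in\fr n/\fr z$.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is trivial. For the next one we use two known results. The first is due to Nikolov and Segal.

\begin{theorem}[see {\cite[Theorem 1.6]{ns}}]\label{thm:ns}
If $H$ is a topologically finitely generated profinite group and $K\trianglelefteq H$ is closed, then the abstract commutator subgroup $[K,H]$ is closed.
\end{theorem}

The second is Mal'cev's theory (see \cite[Chapters 9 and 10]{khukhro}). The Baker--Campbell--Hausdorff formula gives an equivalence $\fr m\mapsto\exp(\fr m)$ between nilpotent Lie algebras over $\Q$ and uniquely divisible nilpotent groups. Moreover, if $D\leq\exp(\fr m)$ contains a positive power of each element of $\exp(\fr m)$, then every homomorphism from $D$ to a uniquely divisible nilpotent group extends to $\exp(\fr m)$.

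We let $c$ be the nilpotency class of $N$. The plan is to make $\widehat\Z$ act on $\fr n/\fr z$. Recovering scalars from a bilinear map in this way is a standard device in the model theory of nilpotent groups (see Myasnikov \cite{myasnikov}).

\begin{proof}[Proof of Theorem \ref{thm:nil}, (ii)$\Rightarrow$(iii)]
We may assume that $\fr n\neq\fr z$. In the pseudofinite case, pass to a suitable ultrapower of the given homomorphism. In both cases we then have a profinite group $G$, a real closed field $R\supseteq\R$, and a homomorphism $\rho\colon G\to\exp(\fr n_R)$ such that $\log\rho(G)$ spans $\fr n_R=\fr n\otimes_\R R$ over $R$. Passing to a closed subgroup, we may assume that $G$ is topologically generated by $d<\infty$ elements. By Theorem \ref{thm:ns}, the term $\gamma_{c+1}(G)\leq\ker\rho$ of the abstract lower central series is closed. So we may replace $G$ by the profinite completion $\widehat F$ of the free nilpotent group $F$ of rank $d$ and class $c$.

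Let $\fr f$ be the rational Lie algebra of $F$ and put $\mathbb A=\widehat\Z\otimes\Q$. In Mal'cev coordinates, $\widehat F$ is the set of elements of $\exp(\fr f\otimes\mathbb A)$ with coordinates in $\widehat\Z$. For any $g\in\exp(\fr f\otimes\mathbb A)$, the coordinates of $g^l$ are polynomials in $l$ over $\mathbb A$ without constant term. Hence some positive power of $g$ lies in $\widehat F$. So $\rho$ induces a homomorphism $\fr f\otimes\mathbb A\to\fr n_R$ of Lie algebras over $\Q$. Extending it $R$-linearly, we obtain a surjective homomorphism
$$
\psi\colon\fr f\otimes_\Q B\to\fr n_R,\qquad\text{where }B=\mathbb A\otimes_\Q R.
$$

If $\psi(x)$ is central and $\beta\in B$, then $\psi([\beta x,y])=\psi([x,\beta y])=0$ for all $y$, so $\psi(\beta x)$ is central. Thus $\fr n_R/\fr z_R$ is a Lie algebra over $B$, and $[\beta x,y]=[x,\beta y]$ holds in $\fr n_R$ for all $x,y\in\fr n_R/\fr z_R$.

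The image $\overline B$ of $B$ in $\mathrm{End}_R(\fr n_R/\fr z_R)$ is a finite-dimensional commutative $R$-algebra. Now $-1$ is a sum of four squares in every $\Z_p$, hence in $\widehat\Z$, and hence in $\overline B$. So all residue fields of $\overline B$ are isomorphic to $R(\sqrt{-1})$. By Hensel's lemma there is $J\in\overline B$ with $J^2=-1$. This $J$ is a complex structure as in (iii), defined over $R$. The conditions on $J$ are polynomial equations with real coefficients in its matrix entries. By Tarski's transfer principle they have a solution over $\R$.
\end{proof}

For the remaining implication we first treat complex groups. Recall that for a Lie algebra $\fr f$ the space $H_2(\fr f)$ is the kernel of the bracket $\Lambda^2\fr f\to\fr f$ modulo the span of the elements
\begin{equation}\label{eq:jacobi}
[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y.
\end{equation}
It vanishes if $\fr f$ is free. Conversely, a positively graded Lie algebra with $H_2=0$ is free on any minimal homogeneous generating set. Indeed, by Hopf's formula the graded ideal of relations equals its commutator with the free algebra, so it is zero.

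\begin{lemma}\label{lem:complexnil}
Let $\fr m$ be a finite-dimensional complex nilpotent Lie algebra. Then $\exp(\fr m)$ is a quotient of an ultraproduct of finite groups.
\end{lemma}

\begin{proof}
Let $\fr L(p)=\bigoplus_{j\geq1}\fr L_j(p)$ be the free Lie algebra on $p$ generators over $\F_p$. Consider the graded Lie algebra $\fr L=\bigoplus_{j\geq1}\fr L_j$ over $k$, where $\fr L_j=\prod_\calU\fr L_j(p)$.

We claim that $\fr L$ is free. Take finitely many homogeneous elements of $\fr L$ and choose representatives. By the Shirshov--Witt theorem, the subalgebra of $\fr L(p)$ generated by the representatives is free. Being graded, it is freely generated by a subfamily of them. This subfamily is the same for $\calU$-almost all $p$. Applying \L o\'s's theorem in each degree, we see that the corresponding elements of $\fr L$ freely generate a subalgebra which contains all the given elements. So every finite subset of $\fr L$ lies in a free subalgebra. Hence $H_2(\fr L)=0$, which proves the claim.

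The elements of $\fr L_1$ given by the vectors $(1,t,\ldots,t^{p-1})$, for $t\in k$, are linearly independent by the Vandermonde determinant. So $\dim_k\fr L_1\geq2^{\aleph_0}\geq\dim_k\fr m$. Map $\fr L_1$ $k$-linearly onto $\fr m$, and map the free generators of higher degree to zero. If $\fr m$ has class $e$, the resulting homomorphism kills $\fr L_j$ for all $j>e$. So it gives a surjection
$$
\prod\nolimits_\calU\fr L(p)/\fr L_{>e}(p)=\fr L/\fr L_{>e}\to\fr m.
$$
For $p>e$ the Baker--Campbell--Hausdorff formula turns $\fr L(p)/\fr L_{>e}(p)$ into a finite group. The ultraproduct of these groups maps onto $\exp(\fr m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}, (iii)$\Rightarrow$(i)]
By Lemma \ref{lem:complexnil} it suffices to write $\fr n$, as a real Lie algebra, as a quotient of a finite-dimensional complex nilpotent Lie algebra.

Let $\fr f=V\oplus[\fr f,\fr f]$ be the free complex Lie algebra on the vector space $V=\fr n/\fr z$, and let $x\mapsto\bar x$ be the natural homomorphism $\fr f\to\fr n/\fr z$. Choose a real linear section $\sigma\colon\fr n/\fr z\to\fr n$. By (iii), the alternating map $(x,y)\mapsto[\sigma\bar x,\sigma\bar y]$ induces a real linear map $\Lambda^2_\C\fr f\to\fr n$. By the Jacobi identity in $\fr n$, it kills the elements \eqref{eq:jacobi}, whose real and complex spans agree. Since $H_2(\fr f)=0$, there is a real linear map $\psi\colon[\fr f,\fr f]\to\fr n$ with $\psi([x,y])=[\sigma\bar x,\sigma\bar y]$. Extend it by $\sigma$ on $V$.

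Then $\psi(x)\equiv\sigma\bar x$ modulo $\fr z$ for all $x\in\fr f$. So $\psi$ is a homomorphism of real Lie algebras, and $\psi(\fr f)+\fr z=\fr n$. It vanishes on $\gamma_{c+1}(\fr f)$. Hence $\fr f/\gamma_{c+1}(\fr f)\oplus\fr z_\C$ maps onto $\fr n$, where on the abelian summand $\fr z_\C$ we take the real part.
\end{proof}

\begin{example}
Let $N$ be the Heisenberg group of the symplectic space $(\R^{2n},\omega)$. Condition (iii) asks for a complex structure with $\omega(ix,y)=\omega(x,iy)$. Given one, $\omega(x,y)-i\,\omega(ix,y)$ is a complex symplectic form on $\C^n$, so $n$ is even. Conversely, if $n$ is even, then $\omega$ is isomorphic to the real part of a complex symplectic form. Thus $N$ is a quotient of an ultraproduct of finite groups if and only if $n$ is even.
\end{example}

\begin{remark}
By \cite{nst}, a Lie group with a compatible bi-invariant metric which is a quotient of a product of finite groups has abelian identity component. Theorem \ref{thm:nil} shows that this fails without the metric. Indeed, connected Lie groups of every nilpotency class occur as such quotients.
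\end{remark}

\end{document}
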